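# Least energy for coherent switching of a semiconductor soliton resonator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the least address energy that switches a broad-area semiconductor microresonator held at a small relative distance δ from its spontaneous switching threshold. In the field–carrier model it is proportional to δ for light coherent with the background and to 1/ln(1/δ) for incoherent light. Both constants are found exactly, together with pulses that approach them.

Solitons in semiconductor microresonators are candidates for optical bits, so the energy spent on each switching matters. Taranenko, Ahlers and Pierz [1] wrote a soliton with a short, focused, in-phase pulse, holding the background just below the spontaneous threshold, and erased it with a counter-phase pulse. Weaker pulses failed. Incoherent addressing had been shown earlier [2]. Later experiments treated amplifiers [3], reached switch-on times below a nanosecond [4], and used both kinds of addressing in one device [5]. Switching energies of particular pulses were compared numerically for a soliton laser [6]. To our knowledge, no optimum over all pulses has been established.

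A coherent pulse beats with the background and acts through its amplitude, whereas an incoherent pulse acts through its intensity. We show that in two transverse dimensions this difference leads to exponentially separated least energies. The focused pulse of [1] lies between the two and is far from optimal. The work is entirely theoretical.

Several ingredients are known for scalar gradient equations. These are the critical droplet near a spinodal [7], the time-reversed relaxation as cheapest escape path [8], and the potential well [9]. Also known are the critical character of a quadratic source in the plane and the resulting exponential time scale [10], recently studied with forcing [11]. The resonator has neither a potential nor a maximum principle. The new results are the sharp thresholds for its full equations.

We use the standard model of a passive resonator [12,13], with a second polarization $F$ for incoherent addressing:

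$$
\begin{aligned}
\partial_tE&=Y+u-p(N)E+i\nabla^2E,\\
\partial_tF&=v-p(N)F+i\nabla^2F,\\
\partial_tN&=\gamma\left[-N+(1-N)(|E|^2+|F|^2)+d\nabla^2N\right].
\end{aligned}\tag{1}
$$

Here $x\in\mathbb R^2$, $p(N)=1+i\theta+K(1-i\alpha)(1-N)$ and $K,\gamma,d>0$. The background amplitude is $Y>0$. The coherent and incoherent address beams are $u(x,t)$ and $v(x,t)$, with energies $\|u\|^2$ and $\|v\|^2$. The norm $\|\cdot\|$ is that of $L^2$ in space and time, and $\|\cdot\|_2$ that of $L^2$ in space.

We assume only a finite numerical aperture: $\|u\|_{L^2_tH^5}\le\Lambda\|u\|$ for a fixed $\Lambda>1$, and likewise for $v$. Shape, phase, frequency and duration are otherwise free.

Homogeneous states solve $f(N,Y)=-N+(1-N)Y^2/|p(N)|^2=0$. Consider a turning point $Y_c$, where $f_N=0$ and $b=f_{NN}/2\neq0$. The low-transmission branch ends at a point with $b>0$, and the high-transmission branch at one with $b<0$. We assume that no other instability comes first:

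**(H)** At the turning point the linearization in $(E,N)$ at wave vector $k$ has a simple eigenvalue $-Dk^2+O(k^4)$ with $D>0$. Apart from its zero at $k=0$, all eigenvalues have negative real part for all $k$.

With all quantities taken at the turning point, put

$$
M=1-N,\quad I=|E|^2,\quad P=\mathrm{Re}\,p,\quad q=K(1-i\alpha)/p,
$$

$$
\tau=\gamma^{-1}+2N\,\mathrm{Re}\frac qp,\qquad d_*=d-2N\,\mathrm{Im}\frac qp,\qquad \Omega=\frac{d_*\tau}{|b|M}.
$$

Let $R$ be the positive, radially decreasing solution of $\nabla^2R-R+R^2=0$ in the plane [14].

Set $Y=Y_c(1-\delta\,\mathrm{sgn}\,b)$ and start in the stable homogeneous state $(E_\delta,N_\delta)$, with $F=0$. A pulse *switches* if $|N-N_\delta|$ somewhere exceeds a fixed level $r$, independent of $\delta$. It *fails* if this never happens and the solution returns uniformly to the initial state.

**Theorem 1.** Assume (H) and fix any sufficiently small $r>0$. Then the following hold as $\delta\to0$.

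(a) The infimum of the energies of coherent pulses that switch is

$$
\mathcal E_{\rm coh}\sim2\,\Omega\,|p|^2\,\|R\|_2^2\;\delta .\tag{2}
$$

It is approached by in-phase pulses for $b>0$ and by counter-phase pulses for $b<0$.

(b) For $b>0$ the infimum for incoherent pulses is

$$
\mathcal E_{\rm inc}\sim\frac{16\pi\,\Omega\,P^2}{\ln(1/\delta)} .\tag{3}
$$

For $b<0$ it is asymptotically at least this large.

(c) Let $u=ae^{i\varphi}u_0$, with $\varphi$ fixed and $b\cos\varphi>0$. Let $u_0\ge0$ be a fixed smooth pulse of finite duration that decays rapidly in $x$. The least switching amplitude obeys the area law

$$
a\,|\cos\varphi|\iint u_0\sim\frac{8\pi\,\Omega\,|p|^2}{Y_c\ln(1/\delta)} .\tag{4}
$$

In each case, every pulse below the stated value by a fixed factor fails. In particular, it writes no soliton.

For switching on, the ratio of the two optima is

$$
\frac{\mathcal E_{\rm coh}}{\mathcal E_{\rm inc}}\sim\frac{\|R\|_2^2}{8\pi}\,\frac{|p|^2}{P^2}\;\delta\ln\frac1\delta .
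$$

Carrier lifetime and diffusion have dropped out. By (4), a pulse of fixed shape, as in [1], needs an energy of order $1/\ln^2(1/\delta)$. Shaping it lowers the energy by a factor of order $\delta\ln^2(1/\delta)$.

For the purely absorptive resonator, $\alpha=0$, condition (H) is explicit. With $\Delta=\theta+k^2$ and $\Gamma=1+I+dk^2$, the characteristic polynomial is

$$
[(\lambda+P)^2+\Delta^2](\lambda+\gamma\Gamma)-2\gamma KN(\lambda+P)=\lambda^3+c_2\lambda^2+c_1\lambda+c_0 .
$$

Since $KN=(P-1)I<P\Gamma$,

$$
c_2c_1-c_0=2P(P^2+\Delta^2)+2\gamma P(2P\Gamma-KN)+2\gamma^2\Gamma(P\Gamma-KN)>0 .
$$

At a turning point,

$$
c_0=\gamma k^2\left[dk^4+(1+I+2\theta d)k^2+2\theta(1+I)+d|p|^2\right].
$$

By the Routh–Hurwitz criterion, (H) holds exactly when the bracket is positive for all $k$. This is always so for $\theta\ge0$. It is also so at the lower turning point for $K=30$, $\theta=-3$, $d=0.1$, where $1.2<I<1.3$ and $|p|^2>200$. Bright solitons were computed for nearly these values in [13].

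We now prepare the proof. Regard $z=(e,n)=(E-E_\delta,N-N_\delta)$ as a real three-vector. It obeys

$$
\partial_tz=(L_0+L_1\nabla^2)z+S,\qquad S=\mathcal N(z)+s,\qquad s=\big(u,\ \gamma(1-N)|F|^2\big).
$$

Here $L_1z=(ie,\gamma dn)$, and $\mathcal N$ is a cubic term plus

$$
Q(z)=\big(K(1-i\alpha)ne,\ \gamma[M|e|^2-2n\,\mathrm{Re}\,\bar E_\delta e]\big).
$$

At the turning point the right and left null vectors of $L_0$ are

$$
\rho=\frac\tau b\,(qE,1),\qquad \ell z=\frac b{\tau^2}\Big[2M\,\mathrm{Re}\frac{\bar Ee}{p}+\frac n\gamma\Big].
$$

The product of the other two eigenvalues is $\gamma\tau|p|^2$, so $\tau>0$. Substitution, with $b=2N\,\mathrm{Re}\,q^2+N|q|^2-2I\,\mathrm{Re}\,q$, gives $\ell\rho=\ell Q(\rho)=1$ and $D=\ell L_1\rho=d_*/\tau$.

For $\delta>0$ let $\rho,\ell$ denote the eigenvectors of the slow eigenvalue $-\mu$, normalized in the same way. Since $Yf_Y=2N$,

$$
\mu^2\sim\frac{8|b|N\delta}{\tau^2},\qquad g=\frac{2bMY_c}{\tau^2|p|^2},\qquad h=\frac{bM}{\tau^2},\tag{5}
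$$

where the couplings $g,h$ are defined by

$$
\ell s=g\,\mathrm{Re}\,u+h|F|^2+O\big(\mu|u|+(\mu+|n|)|F|^2\big).
$$

We choose the unit of length so that $\ell L_1\rho=1$. Areas and energies are multiplied by $D$ at the end.

Fix a small $\kappa$. For $|k|\le\kappa$ the slow mode has

$$
\lambda_k=-\mu-k^2+O(k^4),\qquad \rho_k=\rho+O(k^2),\qquad \ell_k=\ell+O(k^2).
$$

All remaining modes decay like $Ce^{-ct}$, uniformly in $k$ and $\delta$. For bounded $k$ this follows from (H). For large $k$, the quantity $|\hat e|^2+|\hat n|^2$ decreases at a uniform rate.

Define $\hat w=1_{|k|\le\kappa}\,\ell_k\hat z$ and $y=z-\rho w$. Then $\partial_t\hat w=\lambda_k\hat w+\ell_k\hat S$ for $|k|\le\kappa$. For $j=1,2$ and $j'=2,\infty$, Young's inequality gives

$$
\|y\|_{L^{j'}_tH^2}\le C_\kappa\|S\|_{L^j_tH^2}+C\|\nabla^2w\|_{L^{j'}_tL^2}.\tag{6}
$$

We also need an estimate for arbitrary solutions of $\partial_tZ=(L_0+L_1\nabla^2)Z+J$. The part $Z_\perp=Z-\rho\ell Z$ satisfies

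$$
\int_0^t\|Z_\perp\|_2^2\le C\|Z(0)\|_2^2+C\int_0^t\|J\|_2^2\tag{7}
$$

for every $t$. Indeed, the slow mode enters $Z_\perp$ through the kernel $O(k^2)e^{-k^2t/2}$, which is bounded in $L^1_t\cap L^2_t$ uniformly in $k$.

The first two lemmas give a criterion for switching.

**Lemma 1.** If $r_1=\sup_{[0,t]}\|n\|_\infty$, $\|u\|$ and $\|v\|$ are small enough, the solution continues beyond $t$. On $[0,t]$,

$$
\|z\|_{C^3}\le C(r_1+\|u\|+\|v\|),\qquad \|F\|_\infty\le C\|v\| .
$$

*Proof.* Let $\square_j$, $j\in\mathbb Z^2$, be a smooth partition of Fourier space into unit cells. Put $\|\phi\|_{\mathcal M}=\sum_j(1+|j|)^3\|\square_j\phi\|_\infty$. This modulation space is a Banach algebra, and $H^5\subset\mathcal M\subset C^3$. On it $e^{it\nabla^2}$ has norm at most $C(1+|t|)$, and $e^{t\nabla^2}$ contracts distant cells by $Ce^{-c|j|^2t}$ [15].

Take suprema over $[0,t]$, and suppose that all $\mathcal M$-norms are small. Since $P\ge1$, Duhamel's formula gives

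$$
\|F\|_{\mathcal M}\le C\|v\|,\qquad \|e\|_{\mathcal M}\le C(\|n\|_{\mathcal M}+\|u\|).
$$

Splitting $n$ at $|j|=j_0$ gives

$$
\|n\|_{\mathcal M}\le C(j_0)\,r_1+Cj_0^{-2}\big(\|z\|_{\mathcal M}+\|F\|_{\mathcal M}\big).
$$

For large $j_0$ these inequalities close, and continuity in $t$ gives the bounds. Bounded solutions continue in $H^5$ by Gronwall's inequality. ∎

Let $G_t=(4\pi t)^{-1}e^{-|x|^2/4t}$. Choose a row vector $\ell'$ with $\ell'(L_0+\mu)=\ell-\ell L_1$. This is possible, with $\ell'$ bounded, because the right side annihilates $\rho$. Put $\Phi_t=\ell G_t+\ell'\nabla^2G_t$. Counting time from any chosen instant, define

$$
m_0(T)=4\pi T\Big[\int\Phi_Tz(0)+\int_0^{T/2}e^{\mu t}\!\int\Phi_{T-t}\,s\,dx\,dt\Big].
$$

**Lemma 2.** There are $r_0,C_0$, and for each small $\varepsilon$ there are $T_\varepsilon,C_\varepsilon$, with the following property. Suppose that $r(t)=\sup_{[0,t]}\|z\|_{C^3}\le r_0$ for all $t$. Let $T_\varepsilon\le T_1<T_2\le\varepsilon/\mu$, and suppose that on $[T_1,T_2]$

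$$
m_0(T)-C_\varepsilon\big(T^{-1/4}+\|z(0)\|_2^2+\|s\|^2\big)\ge m_1>0 .
$$

Then

$$
m_1\int_{T_1}^{T_2}\big[1-C_0(\varepsilon+r(T))\big]\frac{dT}T\le8\pi ,\tag{8}
$$

and the bracket is at least $1/2$.

*Proof.* We use a heat-kernel test function, in the tradition of [10]. Let $m(T)=4\pi Te^{\mu T/2}\int\Phi_{T/2}\,z(T/2)$. Differentiating $e^{\mu t}\int\Phi_{T-t}z$ gives

$$
m(T)=m_0(T)+4\pi T\int_0^{T/2}\!e^{\mu t}\!\int\big[\Phi_{T-t}\mathcal N+(\nabla^4G_{T-t})\,\ell'(L_1-1)z\big].\tag{9}
$$

Put $\psi=G_{T-t}^{1/2}$, $Z=\psi z$, $\zeta=\ell Z$ and $\eta(t)=\varepsilon+r(t)$. For $|x|^2\le T^{5/4}$, each space derivative of $\psi$ or $G_{T-t}$ costs a factor $O(T^{-3/8})$, and a time derivative costs $O(T^{-3/4})$. The region outside contributes $O(T^{-10})$.

The $\nabla^4$ term is at most $CT^{-2}\|Z\|_2\le\varepsilon\|Z\|_2^2+C_\varepsilon T^{-4}$. Because $\ell Q(\rho)=1$, the inner integral in (9) is therefore at least

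$$
\|\zeta\|_2^2-C\eta\|Z\|_2^2-C\eta^{-1}\|Z_\perp\|_2^2-C_\varepsilon T^{-4}.
$$

The function $Z$ solves the linear equation with source

$$
J=\psi(\mathcal N+s)+z\,\partial_t\psi-L_1(2\nabla\psi\cdot\nabla z+z\nabla^2\psi).
$$

The terms containing derivatives of $\psi$ have norm at most $CT^{-3/8}\|Z\|_{H^1}+O(T^{-10})$. Since $\|Z\|_{H^3}\le C$, interpolation gives $\|Z\|_{H^1}\le C\|Z\|_2^{2/3}$. Hence

$$
\|J\|_2^2\le C\eta^2\|Z\|_2^2+CT^{-1}\|s\|_2^2+C_\varepsilon T^{-9/4}.
$$

Inequality (7) holds for every upper limit, so it also holds with the nonincreasing weight $\eta^{-1}$. For small $\eta$ we may absorb $Z_\perp$ from the right side, which leaves

$$
\int_0^{T/2}\frac{\|Z_\perp\|_2^2}{\eta}\le C\int_0^{T/2}\eta\|\zeta\|_2^2+\frac{C_\varepsilon}T\big(T^{-1/4}+\|z(0)\|_2^2+\|s\|^2\big).\tag{10}
$$

For $t\le T/2$, Gaussian integration gives

$$
\int\frac{G_t^2}{G_{T-t}}=\frac{(T-t)^2}{t(2T-3t)}\le\frac T{2t},\qquad \int\frac{(\nabla^2G_t)^2}{G_{T-t}}\le\frac{CT}{t^3}.
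$$

By the Cauchy–Schwarz inequality,

$$
\frac{m(2t)^2}{8\pi t}\le4\pi T\,e^{2\mu t}\big(\|\zeta\|_2+Ct^{-1}\|Z\|_2\big)^2 .
$$

Use this for $t\ge T_1/2$, where $C/t\le\varepsilon$, and note that $\mu T\le\varepsilon$. Then (9) and (10) yield

$$
m(T)\ge H(T):=m_1+\frac1{8\pi}\int_{T_1}^T[1-C_0\eta(t)]\,m(t)^2\,\frac{dt}t .
$$

Thus $-(1/H)'\ge(1-C_0\eta)/(8\pi T)$, and integration gives (8). ∎

From now on $r$ is so small that, by Lemma 1, any weak pulse that does not switch has $r(t)\le r_0$ for all $t$. We treat coherent pulses first. Write $w=\mu W(x',t')$ with $x'=\sqrt\mu\,x$ and $t'=\mu t$.

**Lemma 3.** Let $v=0$ and $\|u\|\le B\mu$. Suppose that $W$ has norm at most $B$ in $L^\infty H^1\cap L^2H^2$ on a time interval starting at $0$. Then, on that interval, $y=O(\mu)$ in $L^\infty_tH^2\cap L^2_tH^2$, and

$$
\partial_{t'}W=\nabla^2W-W+W^2+U+\mathcal R,\qquad \|\mathcal R\|\le C_B\kappa^2+C_{B,\kappa}\,\mu^{1/4}.\tag{11}
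$$

Here $U$ is $g\mu^{-2}\mathrm{Re}\,u$ cut off at $|k|=\kappa$, so that $\|U\|\le|g|\,\|u\|/\mu$. Norms of $W,U,\mathcal R$ refer to the primed variables. The constants do not depend on the length of the interval.

*Proof.* Scaling and $H^1\subset L^4$ give

$$
\|w^2\|+\|\nabla^2w\|+\|\nabla w\|_{L^\infty_tL^2}=O(\mu),\qquad \|\nabla w\|=O(\mu^{1/2}),\qquad \|w\|_{L^\infty_tL^4}=O(\mu^{3/4}).
$$

As $w$ is band-limited, Bernstein's inequality gives $\|w\|_{W^{2,\infty}}=O(\mu^{3/4})$. Let $y_*$ be the norm of $y$ in the statement. While $y_*\le1$,

$$
\|\mathcal N(z)-Q(\rho)w^2\|_{L^2_tH^2}\le C(\mu^{3/4}+y_*)y_*+C\mu^{7/4}.
$$

Inequality (6) and continuity in time give $y_*=O(\mu)$. The equation for $w$ then has three errors, measured in $\|\cdot\|$:

- Replacing $\lambda_k$ by $-\mu-k^2$, $\ell_k$ by $\ell$, and $\ell s$ by $g\,\mathrm{Re}\,u$ costs $O((\kappa^2+\mu)\mu)$.
- Removing the cutoff from $w^2$ costs $\kappa^{-1}\|2w\nabla w\|=O(\mu^{5/4})$.
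- The remainder of $\mathcal N$ costs $O(\mu^{7/4})$.

Rescaling divides these norms by $\mu$. ∎

Without forcing, (11) is the gradient flow of

$$
V(W)=\tfrac12\|W\|_{H^1}^2-\tfrac13\int W^3 .
$$

The ground state attains the Sobolev inequality $\int|W|^3\le\|W\|_{H^1}^3/\|R\|_{H^1}$ [14]. Pohozaev's identity gives $V_*:=V(R)=\|R\|_{H^1}^2/6=\|R\|_2^2/4$. With $\sigma=\|W\|_{H^1}/\|R\|_{H^1}$,

$$
V\ge V_*(3\sigma^2-2\sigma^3),\qquad \langle V'(W),W\rangle\ge(1-\sigma)\|W\|_{H^1}^2 .
$$

The second inequality bounds $\|W\|_{H^1}$ by $\|V'\|_2$. Combining it with $(1-\nabla^2)W=V'+W^2$ gives

$$
\|W\|_{H^2}\le C_{\sigma_0}\|V'(W)\|_2\qquad\text{for }\sigma\le\sigma_0<1.\tag{12}
$$

*The coherent switch.* Start the unforced flow at $(1-\varepsilon)R$. It keeps $\sigma\le\sigma_0<1$, and $\int\|V'\|_2^2\,dt'\le V_*$. By (12) it comes arbitrarily close to $0$ in $H^2$, at some point $W_1$. Build a path $W_0$ in three stages.

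1. Go linearly from $0$ to $W_1$ in unit time. The cost $\|U_0\|^2$ of the required forcing $U_0$ is arbitrarily small.
2. Retrace the relaxation backwards, up to $(1-\varepsilon)R$. This needs $U_0=2V'(W_0)$ and costs at most $4V_*$.
3. Go linearly to $(1+\varepsilon)R$ in unit time. This costs $O(\varepsilon^2)$.

Since $(1-\varepsilon)R$ is a supersolution, $U_0\ge0$ in stage 2, which carries almost all the energy. Apply the pulse $u=\mu^2U_0/g$. It respects the aperture for small $\delta$.

After stage 3, $W_0$ evolves freely from the subsolution $(1+\varepsilon)R$. It increases in time and remains radially decreasing. Moreover,

$$
\frac d{dt'}\int RW_0=\int RW_0(W_0-R)\ge c_\varepsilon\Big(\int RW_0\Big)^2 .
$$

Hence its peak reaches any prescribed large value $A$ at a finite time $t_0'$. At that time $\nabla^2W_0\ge-A^2$, and so $W_0\ge A/2$ for $|x'|^2\le2/A$.

Equation (11) depends continuously on its forcing over $[0,t_0']$. Choosing first $\kappa$ and then $\delta$ small therefore makes $W$ as close to $W_0$ as we please. This also maintains the bound assumed in Lemma 3.

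Suppose that the pulse does not switch. Apply Lemma 2, with a fixed small parameter $\varepsilon_0$, from the instant $t_0'/\mu$. There $s=0$ and $\|z\|_2^2=O(\mu)$. For $1/A\le\mu T\le\varepsilon_0$,

$$
m_0(T)=\int e^{-|x'|^2/4\mu T}\,W\,dx'+O(\mu^{1/2})>\tfrac32,
$$

because $W_0$ contributes at least $\pi e^{-1/2}$. We may take $m_1=1$, and (8) gives $\ln(\varepsilon_0A)\le16\pi$. This is false for large $A$. So energies arbitrarily close to $4V_*\mu^2/g^2$ suffice to switch.

*The failed coherent switch.* Let $\|u\|^2\le(1-\varepsilon)4V_*\mu^2/g^2$. From (11),

$$
\frac{dV}{dt'}=-\|V'\|_2^2+\langle V',U+\mathcal R\rangle\le-\frac\varepsilon4\|V'\|_2^2+\frac{\|U+\mathcal R\|_2^2}{4-\varepsilon}.
$$

Fix $B$ large in terms of $\varepsilon$, and then take $\kappa$ and $\delta$ small. As long as Lemma 3 applies,

$$
V+\frac\varepsilon4\int\|V'\|_2^2\,dt'\le(1-\varepsilon/2)V_* .
$$

Thus $\sigma$ stays below some $\sigma_0(\varepsilon)<1$. By (12), the norm of $W$ in Lemma 3 is bounded by a constant depending only on $\varepsilon$, which is less than $B$.

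The estimates therefore hold for all time. We obtain $\|z\|_{H^2}=O(\mu^{1/2})$, $z\in L^2_tH^2$ and $\partial_tz\in L^2_tL^2$. Consequently $z\to0$ in $L^2$, and by interpolation uniformly.

The threshold is thus $D\|R\|_2^2\mu^2/g^2$. With (5) this is (2), which proves (a).

For incoherent and for focused pulses the relevant quantity is the mass delivered to the slow mode. In the two cases put

$$
m=|h|\,\|v\|^2/P^2\qquad\text{or}\qquad m=|g\,a\cos\varphi|\iint u_0 .
$$

The energy identity for $F$ gives $\|F\|\le\|v\|/(P-K\sup|n|-o(1))$. While $\|z\|_{H^2}$ is small, Duhamel's formula also gives $\|F\|_{L^2_tH^2}\le C\|v\|$. In both cases, as long as $\|z\|_{H^2}\le m^{1/2}$ and $m\to0$,

$$
\|\ell s\|_{L^1_tL^1}\le(1+o(1))\,m,\qquad \|s\|_{L^1_t(L^1\cap H^2)}\le Cm .\tag{13}
$$

**Lemma 4.** Fix $\varepsilon'>0$. Let $\mu\le\nu\to0$ and $m\ln(1/\nu)\le8\pi(1-\varepsilon')$. Then $\|z\|_{H^2}\le Cm$ for $t\le c/\nu$, where $c,C>0$ do not depend on $\delta$. If $\nu=\mu$, the bound holds for all $t$ and the pulse fails.

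*Proof.* Take $\varepsilon$ small compared with $\varepsilon'$, and then $\kappa$ small. Time norms are taken up to $\varepsilon/\nu$, or up to infinity if $\nu=\mu$. Put $k_\nu^2=k^2+\nu$. In both cases

$$
\|e^{\lambda_kt}\|_{L^2_t}^2\le\frac{1+3\varepsilon}{2k_\nu^2}.
$$

Define the majorant

$$
\omega(k)=\Big[\frac1{(1+\varepsilon)m}-\frac{1+3\varepsilon}{8\pi}\ln\frac1{k_\nu^2}\Big]^{-1}.
$$

It lies between $(1+\varepsilon)m$ and $Cm$ for $|k|\le\kappa$.

We argue by continuity in the final time. Suppose that $\|z\|_{H^2}\le m^{1/2}$ and that $\|\ell_k\hat S(k)\|_{L^1_t}\le\omega(k)$ for $|k|\le\kappa$. Then $\phi(k)=\|\hat w(k)\|_{L^2_t}$ satisfies $\phi^2\le(1+3\varepsilon)\omega^2/(2k_\nu^2)$. Integration gives

$$
(2\pi)^{-2}\int_{|k'|\ge|k|}\phi(k')^2\,dk'\le\omega(k)-(1+\varepsilon)m .\tag{14}
$$

In particular $\|w\|^2\le Cm$. The bound on $\phi$ also gives $\|\nabla^2w\|\le Cm$.

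By (13), $\|S\|_{L^1_tH^2}\le Cm+C\|y\|_{L^2_tH^2}^2$. Inequality (6), continuity and the boundedness of the linear flow now give

$$
\|y\|_{L^2_tH^2}+\|z\|_{L^\infty_tH^2}=O(m).
$$

It follows that $\|\mathcal N-Q(\rho)w^2\|_{L^1_tL^1}=O(m^{3/2})$.

For the remaining term we have

$$
\|\widehat{w^2}(k)\|_{L^1_t}\le(2\pi)^{-2}\int\phi(k')\phi(k-k')\,dk' .
$$

On $|k'|>2k_\nu$ both arguments have modulus at least $|k|$. By the Cauchy–Schwarz inequality this part is bounded by (14).

On $|k'|\le2k_\nu$ the integrand is at most $Cm^2/[k'_\nu(k-k')_\nu]$. One factor in the denominator is at least $k_\nu/2$, and the reciprocal of the other has integral $O(k_\nu)$. This part is $O(m^2)$.

Adding the source, and the error from $\ell_k-\ell$, we find

$$
\|\ell_k\hat S(k)\|_{L^1_t}\le\omega(k)-\varepsilon m+C\kappa^2m+o(m)<\omega(k).
$$

Here $C$ does not depend on $\kappa$. Both assumptions have been strictly improved, so they persist.

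If $\nu=\mu$, then $z\in L^2_tH^2$ and $\partial_tz\in L^2_tL^2+L^1_tL^2$. Hence $z\to0$ as before. ∎

*The incoherent and the focused switch.* Lemma 4 with $\nu=\mu$ proves the lower bounds in (b) and (c). For the upper bounds let $m=(1+\varepsilon_1)8\pi/\ln(1/\mu)$, with $\varepsilon_1>0$ fixed.

In case (b), with $b>0$, choose a compactly supported $F_0$ equal to $e^{-it\,\mathrm{Im}\,p}$ times a slowly varying envelope. Then $v_0=(\partial_t+p-i\nabla^2)F_0$ respects the aperture and satisfies $\|v_0\|\le(1+\varepsilon)P\|F_0\|$. Take $v$ proportional to $v_0$. During this fixed pulse, $F$ is the same multiple of $F_0+o(1)$.

Suppose that the resonator does not switch, and count time from the start of the pulse. In case (b) we have $\ell s\ge0$ throughout. In both cases it follows that

$$
m_0(T)\ge(1-3\varepsilon)m\qquad\text{for }m^{-8}\le T\le\varepsilon/\mu .
$$

Lemma 1 and the energy identity for $F$ give $\|s\|^2=O(m^2)$. Lemma 2 therefore applies on this range with $m_1=(1-4\varepsilon)m$.

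Put $\beta=(1-\varepsilon')/(1+\varepsilon_1)$. Lemma 4 with $\nu=\mu^\beta$, together with Lemma 1, gives $r(T)\to0$ for $T\le c\mu^{-\beta}$. For later $T$ the bracket in (8) is at least $1/2$. Letting $\delta\to0$ in (8), we obtain

$$
(1-4\varepsilon)(1+\varepsilon_1)\Big[(1-C_0\varepsilon)\beta+\frac{1-\beta}2\Big]\le1 .
$$

As $\varepsilon,\varepsilon'\to0$, the left side tends to $1+\varepsilon_1/2$, a contradiction.

The threshold mass is therefore $8\pi D/\ln(1/\mu)\sim16\pi D/\ln(1/\delta)$. With (5) this gives (3) and (4), and Theorem 1 is proved. ∎

The advantage of coherence extends to erasing a soliton near the lower limit $Y_s$ of its existence range. This result is conditional. Its coherent part adapts the known 3/2 law for escape near a saddle-node [16].

We restrict to radial solutions and centred address beams, and assume that the soliton branch ends in an ordinary saddle-node:

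- At $Y_s$ the linearization on $H^2$ has a simple zero eigenvalue and a nonzero quadratic coefficient. The linear flow decays exponentially on the complementary subspace.
- For $Y>Y_s$ the stable soliton has a slow decay rate $\mu\propto(Y-Y_s)^{1/2}$ to leading order.
- The orbit leaving the critical soliton tends to a linearly stable homogeneous state.

Normalize the slow eigenfunctions by $\ell\rho=\ell Q(\rho)=1$. Write $\ell(u,0)=\mathrm{Re}\int\bar g_su$, and assume that $g_s\neq0$ lies within the aperture.

**Theorem 2.** Under these assumptions, as $Y\downarrow Y_s$, the least coherent energy that erases the soliton is asymptotic to $2\mu^3/(3\|g_s\|_2^2)$. It is approached by beams with profile $g_s(x)$. Incoherent erasure needs an energy of at least $c\mu$.

*Proof.* Write the deviation from the stable soliton as $z=\rho\,w(t)+y$, with $\ell y=0$. For $v=0$,

$$
\dot w=-\mu w+w^2+\mathrm{Re}\!\int\bar g_su+O\big(|w|^3+|w|\,\|y\|_{H^2}+\|y\|_{H^2}^2\big).
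$$

Let $w=\mu W(\mu t)$ and $\|u\|=O(\mu^{3/2})$. While $W$ is bounded in $L^\infty\cap L^2$, the spectral gap gives $y=O(\mu^{3/2})$ in $L^\infty_tH^2\cap L^2_tH^2$. Hence

$$
W'=-W+W^2+U+O_{L^2}(\mu),\qquad \|U\|^2\le\|g_s\|_2^2\,\|u\|^2/\mu^3,
$$

with equality when $u$ is a real function of time multiplied by $g_s$.

The potential $W^2/2-W^3/3$ has barrier $1/6$ at $W=1$. The differential inequality used for the failed switch shows that the soliton recovers whenever $\|U\|^2\le2/3-\varepsilon$. The three-stage path reaches $W=1+\varepsilon$ at cost $2/3+O(\varepsilon)$.

Now apply the centre manifold theorem with $Y$ as a parameter [17]. The solution is attracted to this manifold and moves along it, away from both solitons. As $Y\downarrow Y_s$, its exit point from a fixed small neighbourhood tends to the outgoing orbit. Continuous dependence and the stability of the homogeneous state complete the erasure.

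For an incoherent pulse, $\mathrm{Re}\,p\ge1$ gives $\|s\|_{L^1_tH^2}\le C\|v\|^2$ while $z$ is small. Duhamel's formula then yields

$$
\sup\|z\|_{H^2}\le C\|v\|^2+C\mu^{-1}\sup\|z\|_{H^2}^2 .
$$

If $\|v\|^2\le c\mu$ with $c$ small, $z$ remains a small multiple of $\mu$ and decays. ∎

These results have definite limits. Theorem 1 gives the exact cost of leaving the background state, which is a lower bound for writing any soliton. It does not decide whether the switched region then settles to a soliton, as observed in [1], or spreads. It also excludes thresholds set by a modulational instability, and it neglects noise and heating. The optimal pulse has width of order $\delta^{-1/4}$ and duration of order $\delta^{-1/2}$, so it requires a wider background beam than the nucleus it creates.

Within these limits, a coherent pulse shaped as the time-reversed decay of the critical nucleus is asymptotically optimal. Near threshold it outperforms both the focused coherent pulse and every incoherent pulse by an unbounded factor. The area law (4) can be tested with the arrangement of [1] by varying the background level and the address phase.
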